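\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\Om{\Omega}\def\om{\omega}\def\al{\alpha}\def\la{\lambda}
\def\si{\sigma}\def\ve{\varepsilon}\def\pa{\partial}\def\Ga{\Gamma}
\def\wh{\widehat}\def\wt{\widetilde}\def\R{\mathbb R}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}
\def\supp{\operatorname{supp}}

\title{\bf Unique Continuation from One or Two Instants and Related Inverse Problems for Time-Fractional Diffusion-Advection Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution of a time-fractional diffusion equation with a homogeneous boundary condition is known to be zero if it vanishes in a subdomain during a time interval. We replace the interval by two instants, which is the least possible number, and the subdomain by any set of positive measure. Several fractional terms and an advection term are allowed; with advection, a discrete set of instants is excluded. The proof rests on a local principle that is false for the heat equation. On a set free of sources and initial mass, the solution at one instant determines its whole past, provided that near that instant it is of Gevrey order at most $2/\al-1$ in time. Here $\al$ is the leading order, and the threshold is sharp. As applications, we recover the spatial factor of a source from one or two local snapshots, with logarithmic stability. One local snapshot also determines the order and the elapsed time and, for a suitable source, an unknown Riemannian manifold.

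\medskip\noindent{\bf Keywords} fractional diffusion equation, unique continuation, inverse source problem, Gevrey class, conditional stability
\end{abstract}

\section{Introduction}

Let $\Om\subset\R^d$ ($d\ge1$) be a bounded connected open set with $C^2$ boundary, and let $T>0$. Fix orders $1>\al_1>\cdots>\al_m>0$ and positive weights $q_1=1,q_2,\ldots,q_m$, and write $\al=\al_1$. With the Caputo derivative
\[
\pa_t^{\beta}g(t)=\frac1{\Ga(1-\beta)}\int_0^t\frac{g'(\tau)}{(t-\tau)^{\beta}}\,d\tau ,
\]
we study the problem
\begin{equation}\label{ibvp}
\begin{cases}
\sum_{j=1}^mq_j\pa_t^{\al_j}u+\mathcal Au+B(x)\cdot\nabla u=F&\text{in }\Om\times(0,T),\\
u=a&\text{in }\Om\times\{0\},\\
u=0\ \text{ or }\ \pa_{\mathcal A}u=0&\text{on }\pa\Om\times(0,T).
\end{cases}
\end{equation}
Here $\mathcal A$ is a symmetric elliptic operator, specified in Section \ref{sec-main}, and $\pa_{\mathcal A}$ is its conormal derivative.

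The weak unique continuation property says that, for $F=0$, a solution vanishing in $\om\times(0,T)$ is zero, however small the open set $\om$ is. Sakamoto and Yamamoto \cite{SY11a} proved it for $m=1$ and $B=0$. Jiang, Li, Liu and Yamamoto \cite{JLLY} allowed either an advection term or several orders; see also \cite{JLPY}. Results without boundary conditions were obtained by Lin and Nakamura \cite{LN} and, in one dimension, by Li and Yamamoto \cite{LY}. Because of the memory of the equation, an arbitrarily short final time interval already carries information about the past \cite{KJ}. All these results need an interval of time.

For parabolic equations the strongest form of unique continuation needs no interval: vanishing in $\om$ at a single instant is enough \cite{Lin,EF}. This cannot hold for \eqref{ibvp}, since the solution gains only two derivatives and $u(\cdot,t_0)$ can be any test function (Remark \ref{rem-one}). It is natural to ask what takes its place.

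\begin{prob}\label{prob1}
Let $F=0$. Is $u$ determined by its values on a small set at finitely many instants? If so, how many instants are needed?
\end{prob}

The same gap appears in the inverse problem for a source $F=f(x)\mu(t)$. Data that are local in space have been used over a time interval, both for uniqueness \cite{JLLY,KLY,JK,J26} and for logarithmic stability \cite{KST}. Data at one instant have been used when they cover the whole of $\Om$ \cite{SY11b,J20,JKZ}. The boundary measurements in \cite{KOSY} are taken at one instant, but for infinitely many inputs. We know of no result for \eqref{ibvp} based on one solution observed locally in space at finitely many instants.

\begin{prob}\label{prob2}
Let $a=0$ and $F=f(x)\mu(t)$ with $\mu$ known. Do one or two snapshots of $u$ on a small set determine $f$, and how stably?
\end{prob}

Theorem \ref{thm-two} shows that the answer to Problem \ref{prob1} is two instants. Theorems \ref{thm-source} and \ref{thm-stab} answer Problem \ref{prob2}. All three come from Theorem \ref{thm-hist}, which recovers the past of a solution on a set from one snapshot on that set. This theorem uses the equation only on the observed set. It therefore applies also when the medium elsewhere is unknown, and it converts uniqueness theorems with data on $\om\times(0,t_0)$ into theorems with data on $\om\times\{t_0\}$.

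Two ingredients have precedents. Applying powers of an elliptic operator on a set where a function vanishes is a standard step in the fractional Calder\'on problem; see \cite{FGKU}. Reading off moments in time from the high-frequency expansion of final data was done by Janno \cite{J20}, with data on all of $\Om$. We combine these with a form of Watson's lemma in a sector of critical opening. A commutation argument then reduces two instants to one.

Section \ref{sec-main} contains the setting and the statements. The uniqueness results are proved in Section \ref{sec-proof}, the stability estimate in Section \ref{sec-stab}, and the sharpness in Section \ref{sec-sharp}. Section \ref{sec-rem} lists what is left open. Two auxiliary lemmas, which follow known lines, are proved in Appendix \ref{sec-app}.

\section{Preliminaries and Main Results}\label{sec-main}

Let
\[
\mathcal Av=-\sum_{i,j=1}^d\pa_j(a_{ij}\pa_iv)+cv,\qquad A=\mathcal A+B\cdot\nabla .
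\]
The coefficients are real, $a_{ij}=a_{ji}\in C^1(\overline\Om)$ is uniformly positive definite, $c\in L^\infty(\Om)$ and $B\in(L^\infty(\Om))^d$. The domain $\mathcal D(A)$ consists of the functions in $H^2(\Om)$ that satisfy the boundary condition. The operator $A$ has compact resolvent. We denote its eigenvalues by $\la_n$ and its Riesz projections by $P_n$.

Throughout, $E\subset\Om$ is a measurable set of positive measure, and equalities on $E$ hold almost everywhere. The gradient of an $H^1$ function vanishes almost everywhere on its zero set. Using this twice, we get
\begin{equation}\label{local}
v\in H^2,\quad v=0\text{ on }E\quad\Longrightarrow\quad Av=0\text{ on }E .
\end{equation}

Put $h(s)=\sum_jq_js^{\al_j}$. For $|\arg s|\le3\pi/4$ and $|s|\ge1/2$,
\begin{equation}\label{h}
|\arg h(s)|\le\al|\arg s|,\qquad C^{-1}|s|^\al\le|h(s)|\le C|s|^\al,\qquad|\Im h(s)|\ge|\Im s^\al| .
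\end{equation}
Functions of time are extended by zero to $t<0$, and $\wh g$ is the Laplace transform of $g$. If $\psi$ is holomorphic and polynomially bounded in a right half-plane, $\psi(\pa_t)$ denotes convolution with its inverse Laplace transform. This operator is causal and acts on distributions supported in $t\ge0$.

With this notation, both problems above take the form
\begin{equation}\label{eq}
h(\pa_t)u+Au=\mu(t)f,\qquad\mu\in L^1(0,T),\quad f\in L^2(\Om).
\end{equation}
Indeed, the problem with $F=0$ and initial value $a$ corresponds to
\[
f=a,\qquad\mu=\kappa,\qquad\kappa(t):=\sum_{j=1}^m\frac{q_jt^{-\al_j}}{\Ga(1-\al_j)} .
\]
We set $\mu=0$ for $t>T$. The scalar counterpart of the solution is
\[
e(t,\la)=[(h(\pa_t)+\la)^{-1}\mu](t).
\]

A function $g$ with values in a Banach space is of class $G^\si$ near $t_0$ if $\|g^{(k)}(t)\|\le C^{k+1}(k!)^\si$ for all $k$ and all $t$ in a neighbourhood of $t_0$. The critical order is
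\[
\si_*=\frac2\al-1>1 .
\]
In particular, a function that is analytic near $t_0$, or zero near $t_0$, is of class $G^{\si_*}$ there.

\begin{lem}\label{lem-fwd}
There is an analytic map $S:(0,\infty)\to\mathcal L(L^2(\Om),\mathcal D(A))$ with $\|S(t)\|_{L^2\to L^2}\le Ct^{\al-1}e^{Ct}$ and $\wh S(s)=(h(s)+A)^{-1}$. The solution of \eqref{eq} is $u=Mf$, where $M=S*\mu$ is a distribution with values in $\mathcal L(L^2(\Om),\mathcal D(A))$. If $\si>1$ and $\mu$ is of class $G^\si$ near $t_0$, then so is $M$. The values of $M$ at such instants commute with each other and with the resolvent of $A$.
\end{lem}

\begin{lem}\label{lem-int}
{\rm(a)} If $P_nf=0$ for all $n$, then $f=0$.

{\rm(b)} Let $\mu\not\equiv0$ in $(0,\tau)$. If $Mf=0$ on $E\times(0,\tau)$, then $f=0$ in $\Om$.
\end{lem}

Part (b) is the usual weak unique continuation from a time interval. Our first theorem is local and involves no boundary condition.

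\begin{thm}[One instant determines the past]\label{thm-hist}
Let $\om\subset\Om$ be open, $E\subset\om$ and $0<t_0<T$. Let $u$ be an $H^2(\om)$-valued distribution on $(-\infty,T)$ that vanishes for $t<0$ and satisfies $h(\pa_t)u+Au=0$ on $E$. Assume that $u$ is of class $G^{\si_*}$ near $t_0$. Then
\[
u(\cdot,t_0)=0\text{ on }E\quad\text{implies}\quad u=0\text{ on }E\times(-\infty,t_0).
\]
\end{thm}

\begin{thm}[Unique continuation from two instants]\label{thm-two}
Let $u$ solve \eqref{ibvp} with $F=0$ and $a\in L^2(\Om)$, and let $0\le t_1<t_2<T$. If
\[
u(\cdot,t_1)=u(\cdot,t_2)=0\quad\text{on }E,
\]
then $u(\cdot,t_1)=u(\cdot,t_2)=0$ in $\Om$. Moreover, $u\equiv0$ in each of the following cases.

{\bf Case 1}\ \ $t_1=0$.

{\bf Case 2}\ \ The spectrum of $A$ is real, for instance $B=0$.

{\bf Case 3}\ \ $t_1$ lies outside a certain set that depends only on $h$ and $A$ and has no accumulation point in $(0,T]$.
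\end{thm}

\begin{rem}\label{rem-one}
One instant is not enough. For $m=1$, $B=0$, $c\ge0$ and the Dirichlet condition, $a\mapsto u(\cdot,t_0)$ maps $L^2(\Om)$ onto $\mathcal D(A)$ \cite[Theorem 4.1]{SY11a}. So $u(\cdot,t_0)$ can be a nonzero function with arbitrarily small support.
\end{rem}

\begin{thm}[Inverse source problem]\label{thm-source}
Let $u$ solve \eqref{eq} and let $0<t_1<t_2<T$. Assume that $\mu\not\equiv0$ in $(0,t_1)$ and that $\mu$ is of class $G^{\si_*}$ near $t_1$.

{\rm(a)} If $f=0$ on $E$ and $u(\cdot,t_1)=0$ on $E$, then $f=0$ in $\Om$.

{\rm(b)} Let $\mu$ also be of class $G^{\si_*}$ near $t_2$. If $u(\cdot,t_1)=u(\cdot,t_2)=0$ on $E$, then $u(\cdot,t_1)=u(\cdot,t_2)=0$ in $\Om$. This forces $f=0$ if and only if no eigenvalue satisfies $e(t_1,\la_n)=e(t_2,\la_n)=0$. The last condition holds if the spectrum is real and $\mu\ge0$.
\end{thm}

Thus two snapshots on $E$ determine everything that the same two snapshots on $\Om$ determine. For the stability estimate, let $V=H_0^1(\Om)$ in the Dirichlet case and $V=H^1(\Om)$ in the Neumann case.

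\begin{thm}[Logarithmic stability]\label{thm-stab}
Let $a_{ij}\in C^2(\overline\Om)$, let $\om\subset\Om$ be open and nonempty, and let $0<t_1<t_2<T$. Assume that $\liminf_{s\to+\infty}s|\wh\mu(s)|>0$ and that $\mu$ is of class $G^\si$ near $t_1$ for some $\si<\si_*$. Then there are $C,\gamma>0$ such that the solution of \eqref{eq} with $0\ne f\in V$ satisfies
\[
\|f\|_{L^2(\Om)}\le C\|f\|_{H^1(\Om)}\left[\log\left(2+\frac{\|f\|_{H^1(\Om)}}\ve\right)\right]^{-\gamma}
\]
in each of the following situations.

{\rm(a)} $f=0$ in $\om$, and $\ve=\|u(\cdot,t_1)\|_{L^2(\om)}$.

{\rm(b)} $B=0$, $\mu\ge0$, $\mu(t_1)>0$, $\mu$ is also of class $G^\si$ near $t_2$, and $\ve=\|u(\cdot,t_1)\|_{L^2(\om)}+\|u(\cdot,t_2)\|_{L^2(\om)}$.
\end{thm}

The condition on $\wh\mu$ holds if $\mu\in C^1[0,T]$ and $\mu(0)\ne0$, as in \cite{JLLY}. It also holds for $\mu=\kappa$, so the theorem covers initial values. The next result shows that the Gevrey order cannot be raised.

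\begin{thm}[Sharpness]\label{thm-sharp}
Let $m=1$, $\Om=(0,\pi)$ and $A=-\pa_x^2$ with the Dirichlet condition. For every $\si>\si_*$ and $t_0\in(0,T)$ there is a real $\mu$, of class $G^\si$ on $[0,T]$, such that $\mu\not\equiv0$ in $(0,t_0)$ and
\[
u(\cdot,t_0)=0\text{ in }\Om\quad\text{for every }f\in L^2(\Om).
\]
Hence Theorems \ref{thm-hist} and \ref{thm-source}{\rm(a)} fail if $\si_*$ is replaced by any larger number.
\end{thm}

We end with two consequences for unknown parameters.

\begin{cor}\label{cor-order}
Let $m=1$ and $F=0$. Let $u$ and $\wt u$ solve \eqref{ibvp} with orders $\al,\wt\al\in(0,1)$ and initial values $a,\wt a\in L^2(\Om)\setminus\{0\}$ that vanish on $E$. If $u(\cdot,t_0)=\wt u(\cdot,\wt t_0)$ on $E$ for some $t_0,\wt t_0\in(0,T)$, then $\al=\wt\al$, $t_0=\wt t_0$ and $a=\wt a$.
\end{cor}

For the second we recall a theorem of Helin, Lassas, Ylinen and Zhang \cite{HLYZ}. Let $(X,g)$ be a closed connected smooth Riemannian manifold of dimension at least two. Let $W\subset X$ be a nonempty open set with smooth boundary, and let $t_0>0$. They construct a source $F$, supported in $W$ and in a compact subset of $(0,t_0)$, with the following property. The restriction to $W\times(0,t_0)$ of the solution of $\pa_t^\al u-\Delta_gu=F$, $u|_{t=0}=0$, determines $(X,g)$ up to isometry.

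\begin{cor}\label{cor-mfd}
Let $0<\al<1$ and let $g|_W$ be known. For this source, the single function $u(\cdot,t_0)|_W$ determines $(X,g)$ up to isometry.
\end{cor}

\section{Proofs of Theorems \ref{thm-hist}, \ref{thm-two} and \ref{thm-source}}\label{sec-proof}

We start with two lemmas that concern the time variable alone. Let $\si>1$. Let $g$ be a Banach-valued distribution on $(-\infty,T)$ that vanishes for $t<0$ and is of class $G^\si$ on $[t_0-3\delta,t_0+3\delta]\subset(0,T)$. Choose $\chi\in G^\si(\R)$ with $\chi=1$ for $t\le t_0+\delta$ and $\chi=0$ for $t\ge t_0+2\delta$. Define
\[
w_k=[h(\pa_t)^kg](t_0),\qquad\Phi(\la)=[(h(\pa_t)+\la)^{-1}g](t_0),\qquad G(s)=e^{st_0}\wh{\chi g}(s).
\]
For $0<\eta<1$ and $R_0>0$ put
\[
D=\left\{\la;\ |\la|\ge R_0,\ |\arg\la|\le\pi-\frac{\al\pi}2-|\la|^{-\eta}\right\}.
\]

\begin{lem}\label{lem-key}
The distributions $h(\pa_t)^kg$ and $(h(\pa_t)+\la)^{-1}g$ are smooth near $t_0$, so $w_k$ and $\Phi$ are well defined. Moreover:

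{\rm(a)} $\Phi$ is entire and $\|\Phi(\la)\|\le C\exp(C|\la|^{1/\al})$.

{\rm(b)} If $\eta$ is small and $R_0$ is large, then for all $\la\in D$ and $N\ge1$,
\[
\Big\|\Phi(\la)-\sum_{k<N}(-1)^kw_k\la^{-k-1}\Big\|\le\left(\frac{CN^{\al\si}}{|\la|}\right)^N .
\]

{\rm(c)} $\|\Phi(-h(s))-G(s)/h'(s)\|\le C$ for real $s\ge2$.

{\rm(d)} If $g$ is scalar and $\inf\supp g<t_0$, then
\[
\limsup_{s\to+\infty}s^{-1}\log|\Phi(-h(s))|=t_0-\inf\supp g .
\]
\end{lem}

\begin{proof}
By causality we may replace $g$ by $\chi g$. With a second Gevrey cutoff, write $\chi g=g_1+g_2$, where $g_1\in G^\si$ is supported in $|t-t_0|\le2\delta$ and $g_2$ is supported in $[0,t_0-\delta]$. Integration by parts for $g_1$, and the Paley--Wiener--Schwartz theorem for $g_2$, give
\begin{equation}\label{PW}
\begin{aligned}
\|e^{st_0}\wh g_1(s)\|&\le C\exp\big(2\delta|\Re s|-c|s|^{1/\si}\big),\\
\|e^{st_0}\wh g_2(s)\|&\le C(1+|s|)^K\max\{e^{\delta\Re s},e^{t_0\Re s}\}.
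\end{aligned}
\end{equation}
Here and below $c$ denotes small positive constants. For $R\ge1$ let $\Ga_R$ be the upward oriented curve
\[
s=R-\epsilon(1+\tau^2)^{1/(2\si)}+i\tau,\qquad\tau\in\R .
\]
We fix $\epsilon\le1/4$ so small that \eqref{PW} yields
\begin{equation}\label{Gdecay}
\|G(s)\|\le C\exp\big(CR-c|\tau|^{1/\si}\big)\quad\text{on }\Ga_R .
\end{equation}
On $\Ga_R$ and to its right we have $|\arg s|\le3\pi/4$ and $|s|\ge R/2$, so \eqref{h} applies.

Let $\psi=h^k$, or let $\psi=(h+\la)^{-1}$ with $R=C(1+|\la|)^{1/\al}$ and $C$ large. We claim that for $t$ near $t_0$,
\begin{equation}\label{inv}
[\psi(\pa_t)g](t)=\frac1{2\pi i}\int_{\Ga_R}e^{s(t-t_0)}\psi(s)G(s)\,ds .
\end{equation}
Pair the Laplace inversion formula on $\Re s=R$ with a test function supported close to $t_0$. By \eqref{PW}, the resulting integrand decreases rapidly between this line and $\Ga_R$. We can therefore move the line to $\Ga_R$, and Fubini's theorem gives \eqref{inv}. The smoothness and (a) follow from \eqref{Gdecay} and \eqref{inv}.

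(b) On $\Ga_1$ and to its right, $|\arg s|\le\pi/2+C|s|^{1/\si-1}$. By \eqref{h},
\[
|\arg h(s)|\le\frac{\al\pi}2+C|h(s)|^{-\eta_0},\qquad\eta_0=\frac{1-1/\si}\al .
\]
Take $\eta<\min\{\eta_0,1\}$, $R_0$ large and $\la\in D$. If $|h(s)|/|\la|\notin[1/2,2]$, then $|h(s)+\la|\ge|\la|/2$. Otherwise the angle between $h(s)$ and $-\la$ is at least $|\la|^{-\eta}/2$. In both cases $|h(s)+\la|\ge1$. So we may use $\Ga_1$ in \eqref{inv}, and we obtain
\[
\Phi(\la)-\sum_{k<N}(-1)^kw_k\la^{-k-1}=\frac1{2\pi i}\int_{\Ga_1}\left(-\frac{h(s)}\la\right)^N\frac{G(s)}{h(s)+\la}\,ds .
\]
Now (b) follows from $\int_\R(1+|\tau|)^{\al N}e^{-c|\tau|^{1/\si}}d\tau\le(CN^{\al\si})^N$.

(c) Let $s_0\ge2$ be real. By \eqref{h}, $h$ is real only on the real axis, where it is increasing. Hence $s_0$ is the only zero of $h-h(s_0)$ to the right of $\Ga_1$, and the residue theorem gives
\[
\Phi(-h(s_0))=\frac{G(s_0)}{h'(s_0)}+\frac1{2\pi i}\int_{\Ga_1}\frac{G(s)}{h(s)-h(s_0)}\,ds .
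\]
The curve $h(\Ga_1)$ has positive distance from $[h(2),\infty)$, so the integral is bounded in $s_0$.

(d) If $|\wh{\chi g}(s)|\le Ce^{-bs}$ for large real $s$, the Phragm\'en--Lindel\"of principle and the Paley--Wiener--Schwartz theorem show that $\supp(\chi g)\subset[b,\infty)$. Thus $\limsup s^{-1}\log|G(s)|=t_0-\inf\supp g>0$, and (d) follows from (c).
\end{proof}

The next lemma is Watson's lemma at the critical opening, adapted to the slightly narrowed sector $D$.

\begin{lem}\label{lem-watson}
If $\Psi$ is entire and $|\Psi(\la)|\le(CN^{2-\al}/|\la|)^N$ for all $\la\in D$ and $N\ge1$, then $\Psi\equiv0$.
\end{lem}

\begin{proof}
Taking $N$ to be a small multiple of $|\la|^{1/(2-\al)}$ gives $|\Psi(\la)|\le C\exp(-c|\la|^{1/(2-\al)})$ in $D$. For $\Re\zeta\ge R$ put
\[
\la(\zeta)=(\zeta+\zeta^{1-\eta})^{2-\al}.
\]
Since $\Re\zeta^{1-\eta}\ge c|\zeta|^{1-\eta}$, we have $|\arg\la(\zeta)|\le\pi-\al\pi/2-c|\zeta|^{-\eta}$. Also $|\la(\zeta)|$ is comparable to $|\zeta|^{2-\al}$, and $2-\al>1$. Therefore $\la(\zeta)\in D$ if $R$ is large. So $\Psi(\la(\zeta))$ is holomorphic in a half-plane and bounded there by $Ce^{-c|\zeta|}$. Its logarithmic integral over the boundary line is $-\infty$, so it vanishes identically.
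\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-hist}]
By Lemma \ref{lem-key}, $W_k=[h(\pa_t)^ku](t_0)$ belongs to $H^2(\om)$. The coefficients do not depend on time, so applying $h(\pa_t)^k$ to the equation gives
\begin{equation}\label{rec}
W_{k+1}=-AW_k\quad\text{on }E .
\end{equation}
Since $W_0=0$ on $E$, induction and \eqref{local} show that every $W_k$ vanishes on $E$.

Let $\varphi\in L^2(E)$ and $g=\int_Eu\varphi\,dx$. For this scalar distribution all $w_k$ are zero. As $\al\si_*=2-\al$, Lemmas \ref{lem-key}(b) and \ref{lem-watson} give $\Phi\equiv0$. By Lemma \ref{lem-key}(d), $g=0$ for $t<t_0$. Since $\varphi$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-source}]
(a) By Lemma \ref{lem-fwd}, Theorem \ref{thm-hist} applies to $u$ at $t_1$. Thus $u=0$ on $E\times(0,t_1)$, and Lemma \ref{lem-int}(b) gives $f=0$.

(b) The idea is to use the two snapshots as new sources. Put $v_j=M(t_j)f$ and
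\[
Z(t)=M(t)v_1-M(t-t_2+t_1)v_2 .
\]
Both $v_j$ vanish on $E$, so $h(\pa_t)Z+AZ=0$ on $E$. The distribution $Z$ is of class $G^{\si_*}$ near $t_2$, and
\[
Z(t_2)=M(t_2)M(t_1)f-M(t_1)M(t_2)f=0 .
\]
By Theorem \ref{thm-hist}, $Z=0$ on $E\times(-\infty,t_2)$.

Let $\tau_0=\inf\supp\mu<t_1$. The second term of $Z$ vanishes for $t<\tau:=\tau_0+t_2-t_1$, and $\tau_0<\tau<t_2$. Hence $Mv_1=0$ on $E\times(0,\tau)$, and Lemma \ref{lem-int}(b) gives $v_1=0$. It follows that $Mv_2=0$ on $E\times(0,t_1)$, so $v_2=0$ as well.

If $f\ne0$, then $P_nf\ne0$ for some $n$ by Lemma \ref{lem-int}(a). The last nonzero vector $\phi$ among $(A-\la_n)^kP_nf$, $k\ge0$, is an eigenfunction, and $e(t_j,\la_n)\phi=M(t_j)\phi=0$ for $j=1,2$. Conversely, if $\la_n$ is a common zero, its eigenfunctions give zero snapshots.

Finally let $\la$ be real, and choose $s_0>0$ with $h(s_0)+\la>0$. Since $h$ is a Bernstein function, $s\mapsto(h(s_0+s)+\la)^{-1}$ is completely monotone. The kernel of $(h(\pa_t)+\la)^{-1}$ is therefore nonnegative. It is analytic in $t>0$ and not identically zero, so it is positive almost everywhere. Hence $\mu\ge0$ implies $e(t_1,\la)>0$.
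\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-two}]
Apply Theorem \ref{thm-source} with $f=a$ and $\mu=\kappa$, which is positive and analytic in $(0,T)$. Part (a), used at $t_2$, settles Case 1. Part (b) gives the first assertion for $t_1>0$ and Case 2.

For Case 3, use the representation
\[
e(t,\la)=\frac1{2\pi i}\int e^{st}\frac{h(s)}{s(h(s)+\la)}\,ds
\]
over a contour going to infinity along $\arg s=\pm3\pi/4$. It shows that $e(t,\la)=\kappa(t)/\la+O(|\la|^{-2})$ as $\la\to\infty$ in $|\arg\la|\le\pi/4$, locally uniformly in $t>0$. All but finitely many $\la_n$ lie in this sector, by \eqref{res} below. So on a compact subset of $(0,T]$ only finitely many of the functions $e(\cdot,\la_n)$ have zeros. Each is analytic and not identically zero. The union of their zero sets is the required exceptional set.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-order}]
We may assume $\wt\al\le\al$. Define $W_k$ for $u$ at $t_0$ and $\wt W_k$ for $\wt u$ at $\wt t_0$, each with its own order. Both sequences satisfy \eqref{rec}, so \eqref{local} gives $W_k=\wt W_k$ on $E$ for all $k$.

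By Lemma \ref{lem-int}(b) there is $\varphi\in L^2(E)$ with $g=\int_Eu\varphi\,dx\not\equiv0$. Let $\wt g=\int_E\wt u\varphi\,dx$, and let $\Phi$ and $\wt\Phi$ be the corresponding entire functions. Apply Lemma \ref{lem-key}(b) to both with $\si=2/\al-1$. The expansions coincide, so $\Phi\equiv\wt\Phi$ by Lemma \ref{lem-watson}.

The function $g$ is analytic in $t>0$, so its support begins at $0$. By Lemma \ref{lem-key}(d), $\Phi\not\equiv0$. Hence $\wt g\not\equiv0$, and its support also begins at $0$. Lemma \ref{lem-key}(d) now gives
\[
\limsup_{\la\to+\infty}\la^{-1/\al}\log|\Phi(-\la)|=t_0,\qquad\limsup_{\la\to+\infty}\la^{-1/\wt\al}\log|\Phi(-\la)|=\wt t_0 .
\]
Thus $\al=\wt\al$ and $t_0=\wt t_0$. Case 1 of Theorem \ref{thm-two} then gives $a=\wt a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-mfd}]
Take two manifolds with the same metric on $W$ and the same snapshot. The source is zero near $t_0$, so both solutions are analytic near $t_0$ with values in $H^2$, as in Lemma \ref{lem-fwd}. Their difference solves the homogeneous equation in $W$. Theorem \ref{thm-hist}, applied in coordinate balls, shows that they agree on $W\times(0,t_0)$. The theorem of \cite{HLYZ} completes the proof.
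\end{proof}

\section{Conditional Stability}\label{sec-stab}

In this section we prove Theorem \ref{thm-stab}. We may assume that $\si>1$, that $\|f\|_{H^1}=1$, and that $L=\log(1/\ve)$ is large. Note that $\ve>0$ by Theorem \ref{thm-source}. Fix concentric balls $\om_0\Subset\om_1\Subset\om$, and write $\|\cdot\|_0$ for the norm of $L^2(\om_0)$.

In situation (a) put $z=u$, $\wt f=f$ and $t_0=t_1$. In situation (b) take $\zeta\in C_0^\infty(\om)$ equal to $1$ on $\om_1$, and put
\[
v_j=u(\cdot,t_j),\quad\wt f=(1-\zeta)v_1,\quad t_0=t_2,\quad z(t)=M(t)\wt f-M(t-t_2+t_1)(1-\zeta)v_2 .
\]
Since $M(t_2)v_1=M(t_1)v_2$, in both situations we have
\begin{equation}\label{zprop}
h(\pa_t)z+Az=0\text{ in }\om_1,\qquad\|z(t_0)\|_{L^2(\om_1)}\le C\ve,\qquad\wt f\in V,\quad\|\wt f\|_{H^1}\le C .
\end{equation}
Let $w_k$, $\Phi$ and $G$ be associated with $z$. Lemma \ref{lem-key} applies to the operator-valued distribution $M$ and to its translate, so its constants do not depend on $f$.

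Put $\beta=\al\si<2-\al$ and fix $\theta$ with $\max\{1,\beta\}\pi/2<\theta<\pi-\al\pi/2$. By Lemma \ref{lem-key}(a) and (b), $\Phi$ is bounded in the sector $|\arg\la|\le\theta$.

\medskip{\bf Step 1: smallness of $\Phi$ far out on a ray.}
By \eqref{zprop}, $(\la-A)\Phi(\la)=z(t_0)$ in $\om_1$. Let $\la=ir$ with $r$ large, and let $B_\rho\subset B_{\rho+\ell}\subset\om_1$ be concentric balls. Test the equation with $\overline\Phi$ times the square of a cutoff, and take real and imaginary parts. This gives
\[
r\|\Phi\|_{L^2(B_\rho)}^2\le C\ell^{-2}\|\Phi\|_{L^2(B_{\rho+\ell})}^2+C\ve^2 .
\]
Let $\ell$ be a large fixed multiple of $r^{-1/2}$, and iterate $c\sqrt r$ times. We get $\|\Phi(ir)\|_0\le C\ve+Ce^{-c\sqrt r}$. Hence, for a suitable constant $K$,
\begin{equation}\label{ray}
\|\Phi(ir)\|_0\le C\ve\qquad(r\ge KL^2).
\end{equation}

{\bf Step 2: smallness in the sector.}
Let $N=\lfloor L^{1/2}\rfloor$ and $p(\xi)=\sum_{k<N}(-1)^kw_k\xi^{k+1}$. By \eqref{ray} and Lemma \ref{lem-key}(b),
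\[
\|p(\xi)\|_0\le C\ve+(CN^\beta/L^2)^N
\]
on the segment from $0$ to $-i/(KL^2)$. Bernstein's bound for the growth of a polynomial off a segment gives, for $|\xi|\le\rho$ and $\rho\ge1/(KL^2)$,
\[
\|p(\xi)\|_0\le C\ve(CL^2\rho)^N+(CN^\beta\rho)^N .
\]
Take $\rho=1/(K'N^\beta)$ with $K'$ a large constant. Both terms are then $O(e^{-N})$, because $N\log L=o(L)$. Using Lemma \ref{lem-key}(b) again, we obtain
\begin{equation}\label{sector}
\|\Phi(\la)\|_0\le Ce^{-N}\qquad(|\arg\la|\le\theta,\ |\la|\ge K'N^\beta).
\end{equation}

{\bf Step 3: boundedness in a large disc.}
Let $\nu=\pi/(2\theta)$, so that $\beta\nu<1$. The map $\la\mapsto\la^\nu$ sends the sector onto a half-plane. Seen from the disc $|\la-2|\le1$, the part of the boundary of the sector covered by \eqref{sector} has harmonic measure at least $cN^{-\beta\nu}$. The two-constants theorem gives
\[
\|\Phi(\la)\|_0\le C\exp(-cN^{1-\beta\nu})\qquad(|\la-2|\le1).
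\]
Apply the three-circles theorem with centre $2$ and radii $1,R,R^2$, using Lemma \ref{lem-key}(a) on the largest circle. We find $\gamma_1>0$ such that
\begin{equation}\label{disc}
\|\Phi(\la)\|_0\le1\qquad(|\la|\le2\Lambda),\qquad\Lambda:=L^{\gamma_1}.
\end{equation}

{\bf Step 4: smallness of the resolvent.}
Let $s$ be real with $h(s)\in[\Lambda,2\Lambda]$. By \eqref{disc} and Lemma \ref{lem-key}(c), $\|G(s)\|_0\le C$. The function $(1-\chi)z$ is supported in $t\ge t_0$, so $\|\wh z(s)\|_0\le Ce^{-st_0}$. In both situations,
\[
\wh z(s)=\wh\mu(s)(h(s)+A)^{-1}\wt f+O(e^{-cs})\quad\text{in }L^2(\Om).
\]
Since $|\wh\mu(s)|\ge c/s$ and $s\ge c\,h(s)$, we conclude that
\begin{equation}\label{ressmall}
\|(\la+A)^{-1}\wt f\|_0\le Ce^{-c\Lambda}\qquad(\Lambda\le\la\le2\Lambda).
\end{equation}

{\bf Step 5: passage to the heat equation.}
By \eqref{res} below, there is $\la_*>0$ such that $\|(\la+A)^{-1}\|\le C/|\la|$ in the sector $|\arg(\la-\la_*)|\le5\pi/6$. Consider the points
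\[
\la=\la_*+1+re^{\pm2\pi i/3},\qquad0\le r\le\Lambda .
\]
Seen from these points, the slit $[\Lambda,2\Lambda]$ has harmonic measure at least $c\Lambda^{-3/5}$ in the sector. This follows from the map $(\la-\la_*)^{3/5}$, scaling and the Hopf lemma. By \eqref{ressmall}, $\|(\la+A)^{-1}\wt f\|_0\le C\exp(-c\Lambda^{2/5})$ at these points.

Write $e^{-tA}\wt f$ as a Dunford integral over the two full rays $r\ge0$, and put $\tau=\Lambda^{-1/5}$. For $\tau\le t\le2\tau$,
\[
\|e^{-tA}\wt f\|_0\le C\Lambda e^{-c\Lambda^{2/5}}+Ce^{-\Lambda t/2}\le Ce^{-c\Lambda^{2/5}} .
\]
We now use the parabolic observability inequality
\[
\|e^{-\tau A}v\|_{L^2(\Om)}\le Ce^{C/\tau}\|e^{-tA}v\|_{L^2(\om_0\times(0,\tau))}\qquad(v\in L^2(\Om),\ 0<\tau<1).
\]
It follows from the Carleman estimate of Fursikov and Imanuvilov \cite{FI}, with the dependence on $\tau$ tracked as in \cite{FZ}. With $v=e^{-\tau A}\wt f$ it gives $\|e^{-2\tau A}\wt f\|_{L^2(\Om)}\le C\exp(-c\Lambda^{2/5})$. Since $\wt f$ is bounded in $V$, we also have $\|\wt f-e^{-2\tau A}\wt f\|_{L^2(\Om)}\le C\tau^{1/2}$. Therefore
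\[
\|\wt f\|_{L^2(\Om)}\le C\Lambda^{-1/10}=CL^{-\gamma_1/10},
\]
which proves (a).

In situation (b) we have shown that $\|v_1\|_{L^2(\Om)}\le CL^{-\gamma_1/10}$. Now $A$ is self-adjoint and $e(t_1,\la_n)>0$ for every $n$. Lemma \ref{lem-key}(b), applied to $g=\mu$, gives $e(t_1,\la)=\mu(t_1)/\la+O(\la^{-2})$ as $\la\to+\infty$. Hence $\|A_*^{-1}f\|\le C\|v_1\|$, where $A_*=A+\la_*$. The interpolation inequality $\|f\|\le\|A_*^{-1}f\|^{1/3}\|A_*^{1/2}f\|^{2/3}$ completes the proof. \qed

\section{Sharpness of the Results}\label{sec-sharp}

\begin{proof}[Proof of Theorem \ref{thm-sharp}]
It suffices to treat $\si_*<\si<2/\al$. Put $\nu=1/(\al\si)$ and $\theta_0=\al\pi/2$. Then
\[
\frac12<\nu<1,\qquad\nu(\pi-\theta_0)<\frac\pi2 .
\]
Let $\Sigma=\{|\arg z|\le\theta_0\}$, and define continuous functions on $\mathbb C$ by
\[
v(z)=\begin{cases}\Re z^{1/\al},&z\in\Sigma,\\0,&z\notin\Sigma,\end{cases}\qquad
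p(z)=\begin{cases}\Re z^\nu/\cos(\nu\theta_0),&z\in\Sigma,\\
\Re(-z)^\nu/\cos(\nu(\pi-\theta_0)),&z\notin\Sigma.\end{cases}
\]
Then $p(z)\ge|z|^\nu$. Both functions are harmonic off the two rays forming $\pa\Sigma$. On these rays, $\Delta v$ has density $\al^{-1}|z|^{1/\al-1}$ and $\Delta p$ has density $C|z|^{\nu-1}$. As $\nu<1/\al$, the negative part of $\Delta(t_0v-p)$ is a finite measure with compact support. Let $U$ be its logarithmic potential. Then $\varphi=t_0v-p+U$ is continuous and subharmonic, and $U\le C\log(2+|z|)$.

By H\"ormander's theorem \cite[Theorem 4.4.4]{H90}, there is an entire function $\Psi_0\not\equiv0$ with
\[
\int_{\mathbb C}|\Psi_0|^2e^{-2\varphi}(1+|z|^2)^{-3}\,dx\,dy<\infty .
\]
The mean value inequality on discs of radius $(1+|z|)^{-1/\al}$ gives $|\Psi_0|\le C(1+|z|)^Ce^{t_0v-p}$. Put $\Psi(z)=\Psi_0(z)\sinh(\pi\sqrt z)/\sqrt z$. Since $\nu>1/2$,
\begin{equation}\label{Psi}
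|\Psi(z)|\le C\exp\big(t_0v(z)-\tfrac12|z|^\nu\big),\qquad\Psi(-n^2)=0\quad(n=1,2,\ldots).
\end{equation}

Define $\mu$ by $\wh\mu(s)=e^{-st_0}s^{\al-1}\Psi(s^\al)$. For $\Re s\ge0$ we have $v(s^\al)=\Re s$, so
\[
|\wh\mu(s)|\le C|s|^{\al-1}\exp\big(-\tfrac12|s|^{1/\si}\big).
\]
Thus $\mu$ is bounded, belongs to $G^\si(\R)$ and vanishes for $t\le0$. Its values after $t_0$ do not affect $u(\cdot,t_0)$. Substituting $z=s^\al$, we get
\[
e(t_0,n^2)=\frac1{2\pi i}\int_{i\R}\frac{s^{\al-1}\Psi(s^\al)}{s^\al+n^2}\,ds=\frac1{2\pi i\al}\int_{\pa\Sigma}\frac{\Psi(z)}{z+n^2}\,dz=0 .
\]
The last equality holds because, by \eqref{Psi}, the integrand is entire and decreases rapidly outside $\Sigma$. The eigenvalues of $A$ are the numbers $n^2$, so $u(\cdot,t_0)=0$ for every $f$.

Suppose that $\mu=0$ in $(0,t_0)$. Then $e^{st_0}\wh\mu(s)$ is bounded for $\Re s\ge1$. Together with \eqref{Psi}, this makes $\Psi$ polynomially bounded in $\mathbb C$. It tends to zero along the negative axis, so $\Psi\equiv0$, a contradiction. Replacing $\mu$ by its real or imaginary part gives a real example.

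Finally take $f\ne0$ vanishing on $E$. Then $u$ is of class $G^\si$ near $t_0$ and $u(\cdot,t_0)=0$. By Lemma \ref{lem-int}(b), $u$ does not vanish on $E\times(0,t_0)$.
\end{proof}

\begin{rem}
The fractional order is essential. For the heat equation on $(0,\pi)$, M\"untz's theorem provides $\mu\ne0$, supported in a compact subinterval of $(0,t_0)$, that is orthogonal to every $e^{n^2t}$. Then $u(\cdot,t_0)=0$ for all $f$, although the source is switched off near $t_0$. So Theorems \ref{thm-hist} and \ref{thm-source}(a) have no analogue for $\al=1$.
\end{rem}

\begin{rem}
The logarithm in Theorem \ref{thm-stab} cannot be avoided. In the setting of Theorem \ref{thm-sharp} take $\mu=\kappa$ and $\om=(0,1)$. Let $f_n=\psi(x)\cos nx$, where $0\ne\psi\in G^2$ is supported in $(2,3)$. For $x<y$ the resolvent kernel is $\sinh(kx)\sinh(k(\pi-y))/(k\sinh k\pi)$ with $k=s^{\al/2}$. Inserting it in the contour integral shows that the kernel of $M(t_1)$ is analytic in $y\in[2,3]$, uniformly for $x\in\om$. Hence $\ve\le Ce^{-c\sqrt n}$, whereas $\|f_n\|_{L^2}\ge c\,n^{-1}\|f_n\|_{H^1}$.
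\end{rem}

\section{Concluding Remarks}\label{sec-rem}

The number of instants in Theorem \ref{thm-two}, the Gevrey order in Theorem \ref{thm-hist} and the logarithmic form of the stability estimate are optimal. Several points are not settled here.

We have not found the best exponent $\gamma$ in Theorem \ref{thm-stab}, and that theorem is proved only for open sets and for $\si<\si_*$. In Case 3 of Theorem \ref{thm-two}, we do not know whether the exceptional set can be dropped. By Theorem \ref{thm-source}(b), this is a scalar question: can $e(\cdot,\la)$, with $\mu=\kappa$ and $\la$ an eigenvalue, vanish at two instants? Finally, \eqref{rec} requires the coefficients to be independent of time on the observed set. Theorem \ref{thm-hist} imposes no equation outside that set, but our method does not treat time-dependent coefficients on it.

\appendix
\section{Proofs of Lemmas \ref{lem-fwd} and \ref{lem-int}}\label{sec-app}

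Let $A_0=-\sum_{i,j}\pa_j(a_{ij}\pa_i\,\cdot\,)$ with domain $\mathcal D(A)$. It is self-adjoint and nonnegative, and $\|(A-A_0)(\la+A_0)^{-1}\|\le C|\la|^{-1/2}$ for $|\la|\ge1$ in each sector $|\arg\la|\le\theta<\pi$. A Neumann series and elliptic regularity give
\begin{equation}\label{res}
|\la|\,\|(\la+A)^{-1}\|_{L^2\to L^2}+\|(\la+A)^{-1}\|_{L^2\to H^2}\le C_\theta\qquad(|\arg\la|\le\theta,\ |\la|\ge R_\theta).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem-fwd}]
Define
\[
S(t)=\frac1{2\pi i}\int e^{st}(h(s)+A)^{-1}\,ds
\]
over the boundary of $\{|\arg s|<3\pi/4,\ |s|>R\}$ with $R$ large. By \eqref{h} and \eqref{res}, the integral is analytic in $t>0$ with values in $\mathcal L(L^2(\Om),\mathcal D(A))$. The stated bound and the formula for $\wh S$ follow in the usual way. The transform $\wh M=\wh\mu\,(h+A)^{-1}$ is bounded in the same operator norm on a right half-plane. So $M$ is a distribution with such values, and $u=Mf$ solves \eqref{eq}. Commutativity follows from that of the resolvents.

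If $\mu$ is of class $G^\si$ near $t_0$, split it into three parts: a compactly supported $G^\si$ function, a part supported in $t\le t_0-\delta$, and a part supported in $t\ge t_0+\delta$. The transform of the first is $O(e^{-c|s|^{1/\si}})$ on a vertical line, so its contribution to $M$ is of class $G^\si$. Near $t_0$, the contribution of the second is analytic and that of the third is zero.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem-int}]
(a) For large $\la$ we have $(\la+A)^{-1}=H(I+K)$. Here $H=(\la+A_0)^{-1}$ is injective, self-adjoint and in a Schatten class, while $K$ is compact and $I+K$ is invertible. Keldysh's theorem \cite[Chapter V, Theorem 8.1]{GK} says that the root vectors of such an operator are complete. The adjoint is similar to $H(I+K^*)$, so its root vectors are complete too. If every $P_nf$ vanishes, then $f$ is orthogonal to them, and $f=0$.

(b) The argument uses Titchmarsh's theorem and generalized eigenfunctions, as in \cite{KLY,JLPY}. For $\varphi\in L^2(E)$, the convolution of $\mu$ with $\int_E(S(t)f)\varphi\,dx$ vanishes in $(0,\tau)$. By Titchmarsh's convolution theorem, the second factor vanishes for small $t$, hence for all $t>0$ by analyticity. Taking Laplace transforms and continuing analytically, we get $(\la+A)^{-1}f=0$ on $E$ throughout the resolvent set. The Laurent coefficients $(A-\la_n)^kP_nf$ therefore vanish on $E$.

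If $P_nf\ne0$, the last nonzero one is an eigenfunction $\phi$ vanishing on $E$. At a density point of $E$, the H\"older, Sobolev and Caccioppoli inequalities give $\|\phi\|_{L^2(B_r)}\le o(1)\|\phi\|_{L^2(B_{2r})}$ as $r\to0$; cf.\ \cite{FG}. So $\phi$ vanishes to infinite order there. Strong unique continuation for elliptic equations with Lipschitz leading coefficients and bounded lower order terms \cite{H83} gives $\phi=0$, a contradiction. Thus $P_nf=0$ for all $n$, and (a) applies.
\end{proof}

\end{document}
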